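\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem{case}{Case}
\newtheorem{conjecture}{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Trees and unicyclic graphs versus fans]{A short proof for the Ramsey numbers of trees and unicyclic graphs versus fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be a tree of order $n$ and let $F_m$ be the fan formed by $m$ triangles with one common vertex. Zhang, Broersma and Chen conjectured that $R(T_n,F_m)=2n-1$ whenever $m\ge 6$ and $n\ge m^2-m+1$. Brennan proved this for $m\ge 9$, and proved the same formula for unicyclic graphs when $m\ge 18$. We give short proofs of both theorems. For $m\ge 9$, a single argument covers all trees, stars included, and uses only the Tutte--Berge formula and K\"onig's theorem. One more paragraph, which invokes the known result for stars, settles the remaining cases of the conjecture. For unicyclic graphs, the method lowers the requirement $m\ge 18$ to $m\ge 9$.
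\end{abstract}

\maketitle

\section{Introduction}

For graphs $H$ and $K$, the Ramsey number $R(H,K)$ is the least $N$ such that every graph $G$ of order $N$ satisfies $K\subseteq G$ or $H\subseteq\overline G$. We write $T_n$ for an arbitrary tree of order $n$ and $S_n$ for the star of order $n$. The fan $F_m$ is obtained by joining one vertex to all vertices of a matching with $m$ edges.

Chv\'atal \cite{chvatal} showed that $R(T_n,K_m)=(n-1)(m-1)+1$, and Burr \cite{burr} turned the construction behind this formula into a general lower bound. For fans, it says that
\begin{equation}\label{eq:lower}
R(H,F_m)\ge 2n-1
\end{equation}
for every connected graph $H$ of order $n$. Indeed, $K_{n-1,n-1}$ has no triangle, and the components of its complement are too small to contain $H$. Shi \cite{shi} proved that equality holds for the cycle $C_n$ when $n>3m$. Zhang, Broersma and Chen \cite{zbc} proved equality for all trees when $n\ge 3m^2-2m-1$, and found the exact threshold for stars.

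\begin{theorem}[Zhang, Broersma, Chen \cite{zbc}]\label{thm:star}
If $m\ge 6$ and $n\ge m^2-m+1$, then $R(S_n,F_m)=2n-1$. The bound on $n$ cannot be lowered.
\end{theorem}

\begin{conjecture}[Zhang, Broersma, Chen \cite{zbc}]\label{conj}
The formula in Theorem~\ref{thm:star} holds with any tree $T_n$ in place of $S_n$.
\end{conjecture}

Brennan \cite{brennan} proved the conjecture for $m\ge 9$. For $m\ge 18$ he extended it to every unicyclic graph $UC_n$, that is, every connected graph with $n$ vertices and $n$ edges. Huang, Zhang and Chen \cite{hzc} later treated connected graphs with slightly more edges, under the stronger assumption $n\ge 36m^4$. We give short proofs of both of Brennan's theorems, in the following stronger forms.

\begin{theorem}\label{thm:tree}
If $m\ge 6$ and $n\ge m^2-m+1$, then $R(T_n,F_m)=2n-1$.
\end{theorem}

\begin{theorem}\label{thm:uni}
If $m\ge 9$ and $n\ge m^2-m+1$, then $R(UC_n,F_m)=2n-1$.
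\end{theorem}

Theorem~\ref{thm:tree} is all of Conjecture~\ref{conj}, which to our knowledge was open for $6\le m\le 8$. We use Theorem~\ref{thm:star} only for these three values of $m$.

Our outline comes from \cite{zbc} and \cite{brennan}: find two large independent sets, show that every vertex has fewer than $m$ neighbors in one of them, and embed the tree on the larger side. The savings come from two lemmas. Lemma~\ref{lem:pack} shows that the final embedding needs only a bound on the \emph{total} number of obstructing edges. This removes the distinction in \cite{brennan} between trees with many and few leaves, together with the selection of well-separated vertices of degree two. Lemma~\ref{lem:split} assigns the vertices to sides with no hypothesis on the maximum degree of the tree. This removes the separate treatment of trees with a vertex of large degree, which in \cite{brennan} rests on Theorem~\ref{thm:star} and on the Ramsey numbers of trees versus matchings. Individual steps taken from earlier work are credited where they occur.

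Section~2 contains the lemmas, and Sections~3 and~4 deduce the two theorems.

\section{Preliminaries and Lemmas}

Throughout, $m\ge 6$, $k=m-1$ and $n\ge m^2-m+1=k^2+k+1$. Hence
\[
n>6k,\qquad\text{and}\qquad n>9k\ \text{ if } m\ge 9.
\]
The letter $G$ denotes a graph of order $2n-1$ with no $F_m$, and $H$ denotes a tree or unicyclic graph of order $n$. In $G$, we write $N_U(v)$ for the set of neighbors of $v$ in $U$, $d_U(v)$ for its size, and $e(U,W)$ for the number of edges between disjoint sets $U$ and $W$. An independent set of $G$ is a clique of $\overline G$, so a graph that fits into such a set can be embedded there by any injection.

Call a subset of $V(G)$ \emph{thin} if it has exactly $n$ vertices and spans no matching with $m$ edges. No neighborhood in $G$ spans such a matching. Thus any $n$ neighbors of a vertex form a thin set. Also, deleting the vertices of a maximal matching from the neighborhood of $v$ shows that
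\begin{equation}\label{eq:deg}
\text{for each vertex $v$, $G$ has an independent set of size at least $d(v)-2k$.}
\end{equation}

We use two classical theorems on matchings; see \cite{lp}. Let $\nu$ be the size of a largest matching in a graph of order $N$. The \emph{Tutte--Berge formula} provides a vertex set $S$ whose deletion leaves $N-2\nu+|S|$ components of odd order. \emph{K\"onig's theorem} says that if the graph is bipartite, then some $\nu$ vertices meet all its edges. We also recall that $T_n$ has a \emph{centroid}, a vertex whose deletion leaves components of order at most $n/2$.

The first two lemmas embed a tree in a set that is nearly independent in $G$.

\begin{lemma}\label{lem:low}
The graph $H$ has an independent set of size at least $n/3$ that contains all leaves and consists of vertices of degree at most two.
\end{lemma}

\begin{proof}
Let $H$ have $\ell$ leaves. Its average degree is at most two, so at most $\ell$ vertices have degree three or more. Among the vertices of degree at most two, extend the set of leaves to a maximal independent set $I$. Every other vertex of degree at most two has a neighbor in $I$, so there are at most $2|I|-\ell$ of them. Hence $n\le |I|+(2|I|-\ell)+\ell=3|I|$.
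\end{proof}

The next lemma is a packing statement in the spirit of \cite{ss,sty}, except that the edges inside $W$ are not counted.

\begin{lemma}\label{lem:pack}
Let $U,W\subseteq V(G)$ be disjoint, with $U$ independent, $|U|+|W|=n$ and $|W|<n/3$. If $e(U,W)<|U|$, then $T_n\subseteq\overline G$.
\end{lemma}

\begin{proof}
Put $q=|U|$ and $e=e(U,W)$. Let $I$ consist of $|W|$ vertices from the set in Lemma~\ref{lem:low}, and let $\phi\colon I\to W$ be a bijection. If $e>0$, choose these so that some leaf is mapped to a vertex with a neighbor in $U$.

For each of the $q$ vertices $y$ of the tree outside $I$, let $b(y)$ be the sum of $d_U(\phi(x))$ over the neighbors $x$ of $y$ in $I$. Order these vertices so that $b(y_1)\ge\dots\ge b(y_q)$. In this order, map each $y_j$ to an unused vertex of $U$ that has no edge of $G$ to the image of a neighbor of $y_j$ in $I$. If every step succeeds, we have the embedding.

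Suppose that step $j$ fails. All $q+1-j$ unused vertices are then excluded, so $b(y_j)\ge q+1-j>0$. In particular $y_1,\dots,y_j$ all have neighbors in $I$. Since the vertices of $I$ have degree at most two, we obtain
\begin{equation}\label{eq:fail}
j\le 2|W|\qquad\text{and}\qquad j(q+1-j)\le b(y_1)+\dots+b(y_j)\le 2e.
\end{equation}
The last inequality is strict, because the edges at the image of the chosen leaf are counted only once. Now $j\ne 1$ since $b(y_1)\le e<q$, and $j\le 2|W|<q$. Therefore $j(q+1-j)\ge 2(q-1)\ge 2e$, a contradiction.
\end{proof}

The third lemma supplies the edge count. Applying the Tutte--Berge formula inside a neighborhood is a standard step in Ramsey problems for fans; see, for example, \cite{cyz}.

\begin{lemma}\label{lem:tb}
Every thin set has subsets $U\subseteq A$ such that $U$ is independent, $|U|\ge n-2k$, each vertex of $A$ has at most one neighbor in $U$, and
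\begin{equation}\label{eq:count}
|A\setminus U|+k(n-|A|)<|U|.
\end{equation}
\end{lemma}

\begin{proof}
By the Tutte--Berge formula, we can delete some number $s$ of vertices from the thin set so that the remaining set $A$ induces at least $n-2k+s$ components. Let $U$ contain one vertex from each component. Only \eqref{eq:count} needs checking. As $|A|=n-s$ and $|U|\ge n-2k+s$, we have $|A\setminus U|\le 2(k-s)$, and in particular $s\le k$. Thus
\[
|U|-|A\setminus U|-ks\ \ge\ n-4k-(k-3)s\ \ge\ n-k^2-k\ >\ 0.\qedhere
\]
\end{proof}

A \emph{split} of $H$ is a partition $V(H)=\{c\}\cup P\cup Q$ such that no edge joins $P$ to $Q$, $2k\le |P|\le n-2k$, and $c$ has at most $n/3-k$ neighbors in $P$. The fourth lemma uses a split to embed $H$ across two independent sets. The first of its two embeddings is the one in \cite[Claim~3.4]{brennan}.

\begin{lemma}\label{lem:split}
Let $U_1$ and $U_2$ be disjoint independent sets of $G$, each of size at least $n-2k$, and suppose that some vertex $w$ has at least $m$ neighbors in each. If $H$ has a split, then $H\subseteq\overline G$.
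\end{lemma}

\begin{proof}
Let $c$ have degree $d$, with $p$ neighbors in $P$. Then $n\ge 3k+3p$ and $|Q|<n-2k$, and so $d<n-2k+p$.

The vertex $w$ lies outside $U_1\cup U_2$, since these sets are independent. There is no matching with $m$ edges between $N_{U_1}(w)$ and $N_{U_2}(w)$, so by K\"onig's theorem at most $k$ vertices meet all edges between them. Deleting these vertices leaves nonempty sets $R_i\subseteq N_{U_i}(w)$ with $e(R_1,R_2)=0$. If $|R_1|\ge p$, map $Q\cup\{c\}$ into $U_2$ with $c$ in $R_2$, and map $P$ into $U_1$ with the neighbors of $c$ in $R_1$. This embeds $H$ in $\overline G$.

By symmetry we may now assume that $|R_1|,|R_2|<p$. The numbers $a_i=|U_i|-d_{U_i}(w)$ then satisfy
\begin{gather*}
a_i>n-3k-p\ge 2(n/3-k)\ge\max\{2k,p\},\\
a_1+a_2>2(n-2k)-k-2p\ge n-2k+p>d.
\end{gather*}
Move components of $H-c$ from $Q$ to $P$, one at a time, until $c$ has at most $a_2$ neighbors in $Q$. At that point $|P|\le n-2k$ and $c$ has at most $a_1$ neighbors in $P$. This is clear if nothing was moved. Otherwise, as no component contains more than two neighbors of $c$, at least $a_2-1\ge 2k$ neighbors remain in $Q$, and at most $d-a_2+1\le a_1$ lie in $P$. We can therefore map $c$ to $w$, $P$ into $U_1$ and $Q$ into $U_2$, sending the neighbors of $c$ to non-neighbors of $w$.
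\end{proof}

The last lemma records what happens when the usual greedy embedding stops.

\begin{lemma}[Folklore]\label{lem:greedy}
Suppose that $H\not\subseteq\overline G$. Let $H'$ be a nonempty connected subgraph of $H$ that contains the cycle of $H$, if there is one. Then every copy of $H'$ in $\overline G$ is disjoint from some thin set.
\end{lemma}

\begin{proof}
The graph $H$ is obtained from $H'$ by repeatedly attaching leaves. Extend the copy in this way for as long as possible. When we stop, at most $n-1$ vertices are used, and one of them is adjacent in $G$ to all unused vertices. There are at least $n$ unused vertices, and any $n$ of them form a thin set.
\end{proof}

\section{Proof of Theorem \ref{thm:tree}}

By \eqref{eq:lower}, it suffices to derive a contradiction from $T_n\not\subseteq\overline G$. We do so by producing the sets, the vertex and the split that Lemma~\ref{lem:split} requires.

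Lemma~\ref{lem:greedy}, applied to a single vertex, gives a thin set. Let $U_1\subseteq A_1$ be its subsets from Lemma~\ref{lem:tb}. A subtree of $T_n$ of order $|U_1|$ has a copy in $\overline G$ with vertex set $U_1$, so Lemma~\ref{lem:greedy} gives a thin set disjoint from $U_1$. Let $U_2\subseteq A_2$ be its subsets from Lemma~\ref{lem:tb}. Then $U_1$ and $U_2$ are disjoint, although $A_1$ and $A_2$ may overlap.

\begin{claim}\label{cl:w}
Some vertex has at least $m$ neighbors in each of $U_1$ and $U_2$.
\end{claim}

\begin{proof}
Otherwise, since $G$ has $2n-1$ vertices, there is an $i$ such that at least $n$ vertices have at most $k$ neighbors in $U_i$. Choose $n-|A_i|$ of them outside $A_i$, and add them to $A_i\setminus U_i$ to form a set $W$. Then $|W|=n-|U_i|\le 2k<n/3$, and
\[
e(U_i,W)\le |A_i\setminus U_i|+k(n-|A_i|)<|U_i|
\]
by \eqref{eq:count}. Lemma~\ref{lem:pack} now gives $T_n\subseteq\overline G$, a contradiction.
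\end{proof}

\begin{claim}\label{cl:split}
The tree $T_n$ has a split.
\end{claim}

\begin{proof}
Let $c$ be a centroid, and list the components of $T_n-c$ from largest to smallest. Let $P$ be the union of the first $p$ of them, where $p$ is least such that $|P|\ge 2k$, and let $Q$ be the union of the rest. We have $|P|\le n/2$ if $p=1$, and $|P|<4k$ otherwise. In both cases $|P|\le n-2k$. The vertex $c$ has $p\le 2k$ neighbors in $P$. For $m\ge 9$ we have $2k<n/3-k$, and we are done.

For $6\le m\le 8$ it suffices to show that $p\le k$, since $k<n/3-k$. Here we use an argument from \cite{zbc} and \cite[Claim~3.1]{brennan}. If $p>k$, then the first $k$ components have fewer than $2k$ vertices in total, so all later components are single vertices. Thus $c$ is adjacent to at least $n-2k>2k$ leaves. Since $G$ has no independent set of size $n$, \eqref{eq:deg} gives $\Delta(G)\le n+2k-1$, that is, $\delta(\overline G)\ge n-2k-1$. By Theorem~\ref{thm:star}, some vertex $v$ has degree at least $n-1$ in $\overline G$. Remove $2k$ leaves at $c$, embed the remaining tree greedily in $\overline G$ with $c$ at $v$, and put the removed leaves on unused neighbors of $v$. This gives $T_n\subseteq\overline G$, a contradiction.
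\end{proof}

By the two claims and Lemma~\ref{lem:split}, we have $T_n\subseteq\overline G$. This contradiction proves Theorem~\ref{thm:tree}. \qed

\section{Proof of Theorem \ref{thm:uni}}

Now $k\ge 8$ and $n>9k$. Put $H=UC_n$ and suppose that $H\not\subseteq\overline G$. We follow the steps of Section~3. As in \cite{brennan}, the first step uses pancyclicity: a graph of order $N\ge 3$ with minimum degree greater than $N/2$ has cycles of all lengths from $3$ to $N$ \cite{bondy}.

\begin{claim}\label{cl:thin}
The graph $G$ has an independent set of size at least $n-2k-1$, and every such set is disjoint from some thin set.
\end{claim}

\begin{proof}
Let $g$ be the length of the cycle of $H$. If $\Delta(G)\le n-2$, then $\delta(\overline G)\ge n$, so $\overline G$ contains $C_g$, and this cycle extends greedily to a copy of $H$. Hence $\Delta(G)\ge n-1$, and \eqref{eq:deg} gives the first assertion.

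Let $U$ be independent with $|U|\ge n-2k-1$, and suppose that every thin set meets $U$. Note that $|U|<n$. To contradict Lemma~\ref{lem:greedy}, it suffices to cover $U$ by a copy in $\overline G$ of a connected subgraph of $H$ containing the cycle. This is immediate if $g\le |U|$.

Otherwise put $r=g-|U|\le 2k+1$. We find $r$ disjoint paths $uxu'$ in $\overline G$ with $u,u'\in U$ and $x\notin U$. While fewer than $r$ have been found, at least $2n-g\ge n$ vertices outside $U$ are unused, so they span a matching $M$ of $G$ with $m$ edges. At least $|U|-4k\ge 3k>2m$ vertices of $U$ are unused. Each has a non-neighbor among the $2m$ vertices of $M$, because $G$ has no $F_m$. Two of them share such a non-neighbor, which gives the next path. Since $U$ is a clique of $\overline G$, the $r$ paths and the rest of $U$ can be joined into a cycle of length $g$ covering $U$.
\end{proof}

By Claim~\ref{cl:thin} there is a thin set, from which Lemma~\ref{lem:tb} gives $U_1\subseteq A_1$. Applying the claim to $U_1$ and using Lemma~\ref{lem:tb} again gives $U_2\subseteq A_2$ with $U_1\cap U_2=\emptyset$. The next claim is the analogue of Claim~\ref{cl:w}, with room to discard a vertex when $H$ has small degrees.

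\begin{claim}\label{cl:w2}
Some vertex has at least $m$ neighbors in each of $U_1$ and $U_2$. If $\Delta(H)<n/3$, this remains true after any one vertex is removed from $U_1$ or $U_2$.
\end{claim}

\begin{proof}
Suppose not. Then at least $n$ vertices have at most $k$ neighbors in a set $U$, where $U$ is some $U_i$ or, only if $\Delta(H)<n/3$, some $U_i$ with one vertex removed. Choose $n-|A_i|$ of them outside $A_i$, and add them to $A_i\setminus U$ to form $W$. Put $q=|U|$ and $e=e(U,W)$. Then $q\ge n-2k-1\ge 7k$ and $|W|=n-q\le 2k+1<n/3$, and every vertex of $W$ has at most $k$ neighbors in $U$. A vertex of $U_i\setminus U$ has none, so \eqref{eq:count} gives $e<|U_i|$. Thus $e\le q$, with equality only if $\Delta(H)<n/3$.

We run the procedure of Lemma~\ref{lem:pack} on $H$, now choosing $I$ and $\phi$ so that $b(y)<q$ for all $y$. If $e<q$, any choice will do. If $e=q$, take a vertex $x$ of the set in Lemma~\ref{lem:low}. For each neighbor $y$ of $x$, take also a vertex of that set not adjacent to $y$, which exists as $\Delta(H)<n/3$. These at most three vertices have no common neighbor. Put them in $I$ and map them to vertices of $W$ with a neighbor in $U$, of which there are at least $q/k\ge 7$. Then $b(y)<e=q$ for all $y$.

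The procedure must fail at some step $j$, and \eqref{eq:fail} holds as before. Our choice rules out $j=1$. Two vertices of $H$ have at most two common neighbors, so $b(y_1)+b(y_2)\le e+2k<2(q-1)$, which rules out $j=2$. Finally, if $3\le j\le 2|W|\le q-2$, then $j(q+1-j)\ge 3(q-2)>2e$, contrary to \eqref{eq:fail}.
\end{proof}

It remains to cut $H$, either at a vertex or at two edges.

\begin{case}
For some vertex $c$, all components of $H-c$ have order at most $n-2k$.
\end{case}

Form $P$ and $Q$ from these components as in the first paragraph of the proof of Claim~\ref{cl:split}. Again $2k\le |P|\le n-2k$. The set $P$ consists of at most $2k$ components, with equality only if all are single vertices. The vertex $c$ has one neighbor in each component, except that it may have two in one of them. So $c$ has at most $2k<n/3-k$ neighbors in $P$, and $H$ has a split. Claim~\ref{cl:w2} and Lemma~\ref{lem:split} give $H\subseteq\overline G$, a contradiction.

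\begin{case}
For every vertex $v$, some component of $H-v$ has order greater than $n-2k$.
\end{case}

A vertex $v$ has at most two neighbors in that component and at most $2k-2$ elsewhere, so $\Delta(H)\le 2k<n/3$. Delete an edge $f$ of the cycle to obtain a tree $T$, and let $c$ be a centroid of $T$. The large component of $H-c$ must consist of two components of $T-c$ joined by $f$. The larger of these, $C$, satisfies $2k<(n-2k)/2<|C|\le n/2$. Thus $C$ and $V(H)\setminus C$ each fit into either of $U_1$ and $U_2$. Exactly two edges of $H$ join these sets, namely $f$ and an edge at $c$.

If the two edges share an end, then the edges of $\overline G$ between $U_1$ and $U_2$ form a matching, as otherwise $H\subseteq\overline G$. By Claim~\ref{cl:w2}, some neighborhood in $G$ contains $K_{m,m}$ with a matching removed. This graph has a perfect matching, so $F_m\subseteq G$, a contradiction.

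If the two edges are disjoint, then $\overline G$ has no two disjoint edges between $U_1$ and $U_2$, so a single vertex meets all such edges. As in \cite[Claim~4.8]{brennan}, remove this vertex. The remaining sets are completely joined in $G$, and by Claim~\ref{cl:w2} some vertex has $m$ neighbors in each. Again $F_m\subseteq G$. This contradiction proves Theorem~\ref{thm:uni}. \qed

\section{Conclusions and Future Work}

For $m\ge 9$, the quadratic hypothesis on $n$ enters our proofs only once, in the last inequality of Lemma~\ref{lem:tb}. Every other step needs only $n>9k$. Stars show that the hypothesis cannot be weakened for all trees at once, but it is natural to ask for which trees a bound linear in $m$ suffices. We also leave open whether Theorem~\ref{thm:uni} holds for $6\le m\le 8$, and whether the edge count of Lemma~\ref{lem:pack} can be used to lower the bound $n\ge 36m^4$ of \cite{hzc} to a quadratic one.

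\begin{thebibliography}{99}

\bibitem{bondy} J. A. Bondy, \emph{Pancyclic graphs I}, J. Combin. Theory Ser. B \textbf{11} (1971), 80--84.

\bibitem{brennan} M. Brennan, \emph{Ramsey numbers of trees and unicyclic graphs versus fans}, Discrete Math. \textbf{340} (2017), 969--983. Claim numbers refer to arXiv:1511.07306.

\bibitem{burr} S. A. Burr, \emph{Ramsey numbers involving graphs with long suspended paths}, J. London Math. Soc. (2) \textbf{24} (1981), 405--413.

\bibitem{cyz} G. Chen, X. Yu and Y. Zhao, \emph{Improved bounds on the Ramsey number of fans}, European J. Combin. \textbf{96} (2021), 103347.

\bibitem{chvatal} V. Chv\'atal, \emph{Tree-complete graph Ramsey numbers}, J. Graph Theory \textbf{1} (1977), 93.

\bibitem{hzc} T. Huang, Y. Zhang and Y. Chen, \emph{Fan-goodness of sparse graphs}, arXiv:2507.09832 (2025).

\bibitem{lp} L. Lov\'asz and M. D. Plummer, \emph{Matching Theory}, North-Holland, Amsterdam, 1986.

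\bibitem{ss} N. Sauer and J. Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.

\bibitem{shi} L. Shi, \emph{Ramsey numbers of long cycles versus books or wheels}, European J. Combin. \textbf{31} (2010), 828--838.

\bibitem{sty} P. J. Slater, S. K. Teo and H. P. Yap, \emph{Packing a tree with a graph of the same size}, J. Graph Theory \textbf{9} (1985), 213--216.

\bibitem{zbc} Y. Zhang, H. Broersma and Y. Chen, \emph{Ramsey numbers of trees versus fans}, Discrete Math. \textbf{338} (2015), 994--999.

\end{thebibliography}

\end{document}
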